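\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Sharp Threshold for Large Data Scattering for the Two-Dimensional Vlasov Equation with Short-Range Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the scattering threshold for the Vlasov equation in the plane with a smooth, integrable, attractive potential $W$. The class of potentials contains the Gaussian, softened Yukawa and softened inverse power potentials. Every solution with finite mass and second moments such that $2\pi\|f_0\|_{L^\infty}\int W<1$ converges strongly to a solution of free transport, and its density decays at the linear rate. No symmetry, regularity or smallness of the mass is assumed, and the constant $2\pi$ is optimal. Dimension two is critical for this problem: the pseudo-conformal law only makes the deflections of the particles square summable. We prove that they converge nevertheless, by a maximal inequality of martingale type along Lagrangian leaves and by the local conservation of momentum.
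\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Vlasov equation in two space dimensions,
\begin{gather}
\partial_t f+v\cdot\nabla_x f+\mu\nabla_x\phi\cdot\nabla_v f=0,\qquad x,v\in\R^2,\label{eq.vlasov}\\
\phi=W*\rho,\qquad \rho(t,x)=\int_{\R^2}f(t,x,v)\dd v,\\
f(t=0)=f_0.\label{eq.data}
\end{gather}
The interaction is attractive for $\mu=1$ and repulsive for $\mu=-1$. The potential $W$ is always assumed to be admissible in the following sense.

\begin{definition}\label{def.W}
Let $W\not\equiv0$ be real, even and smooth, with bounded derivatives of all orders, and let $W_1:=2W+x\cdot\nabla W$. We call $W$ admissible if $W$ and $|x||\nabla W|$ are integrable and
\begin{equation}\label{eq.W}
|\xi|^2(1+|\xi|^2)^4\,\widehat W(\xi)^2\leq C\,\widehat{W_1}(\xi),\qquad \xi\in\R^2 .
\end{equation}
\end{definition}

Since $\widehat{W_1}=-\xi\cdot\nabla\widehat W$, condition \eqref{eq.W} says in a quantitative way that $\widehat W$ decreases along rays. In particular,
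$$0\leq\widehat W\leq\kappa:=\int_{\R^2}W\dd x,\qquad\kappa>0 .$$
By Lemma \ref{lm.examples}, the following potentials are admissible for all $\delta>0$ and $\beta>1$:
$$e^{-\delta|x|^2},\qquad (\delta^2+|x|^2)^{-\beta},\qquad K_0\big(\sqrt{\delta^2+|x|^2}\big).$$
Here $K_0$ is the modified Bessel function, so the last example is the planar Yukawa potential with softening length $\delta$.

On the initial data we only assume that
\begin{equation}\label{eq.class}
f_0\geq0,\qquad f_0\not\equiv0,\qquad f_0\in L^\infty(\R^4),\qquad(1+|x|^2+|v|^2)f_0\in L^1(\R^4).
\end{equation}
The system \eqref{eq.vlasov}--\eqref{eq.data} then has a unique global solution, obtained by transporting $f_0$ along the characteristics \cite{BraunHepp,Dobrushin}. We say that the solution \emph{scatters} if there exists $f_\infty$ such that
\begin{equation}\label{eq.scatter}
f(t,x+tv,v)\longrightarrow f_\infty(x,v)\quad\text{in }L^1(\R^4)\text{ as }t\to+\infty .
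\end{equation}

Our goal is to decide how large the data may be before scattering fails. The question is critical in the plane. Along a characteristic, $x-tv$ changes at the rate $t|\nabla\phi|$, while dispersion alone gives $|\nabla\phi|\lesssim t^{-2}$, even for bounded and compactly supported free solutions. The small data theory removes the resulting logarithmic divergence by propagating derivatives of $f$. For large or rough data this mechanism is not available.

\subsection{The Main Results}

\begin{theorem}[Scattering Below the Threshold]\label{thm.main}
Let $\mu=1$ and let $f_0$ satisfy \eqref{eq.class} and
\begin{equation}\label{eq.threshold}
\|f_0\|_{L^\infty}<\frac1{2\pi\kappa}.
\end{equation}
Then the solution scatters, and the convergence \eqref{eq.scatter} holds in $L^r$ for every $1\leq r<\infty$. Moreover, there are $c,C>0$ such that
\begin{equation}\label{eq.decay}
\frac ct\leq\|\rho(t)\|_{L^2}\leq\frac Ct\quad\text{for large }t,
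\end{equation}
and, for every $1\leq r<2$,
\begin{equation}\label{eq.profile}
t^2\rho(t,tv)\longrightarrow\int_{\R^2}f_\infty(x,v)\dd x\quad\text{in }L^r(\R^2_v).
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness of the Threshold]\label{thm.sharp}
Let $\mu=1$, $A>(2\pi\kappa)^{-1}$ and $m>0$. There exists $0\leq f_0\in C_c^\infty(\R^4)$, with $\|f_0\|_{L^\infty}=A$ and $\|f_0\|_{L^1}=m$, whose solution does not scatter and satisfies $\inf_{t\geq0}\|\rho(t)\|_{L^2}>0$.
\end{theorem}

Theorem \ref{thm.main} follows from a criterion that holds for both signs and for data of any size.

\begin{theorem}[Scattering Criterion]\label{thm.crit}
Let $\mu=\pm1$ and let $f_0$ satisfy \eqref{eq.class}. If
\begin{equation}\label{eq.K}
K(t):=\iint|x-tv|^2f(t,x,v)\dd x\dd v\quad\text{is bounded on }[0,\infty),
\end{equation}
then all the conclusions of Theorem \ref{thm.main} hold.
\end{theorem}

\begin{remark}
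For $\mu=1$, Lemma \ref{lm.conformal} shows that \eqref{eq.K} is equivalent to $\|\rho(t)\|_{L^2}=O(t^{-1})$. Thus, above the threshold as well, every solution whose density decays in $L^2$ at the linear rate scatters.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not treat equality in \eqref{eq.threshold}. We do not know whether \eqref{eq.K} always holds for $\mu=-1$. Finally, the unsoftened Yukawa potential $K_0(|x|)$ is not covered, since it is singular at the origin and violates \eqref{eq.W} at high frequencies.
\end{remark}

\subsection{Previous Work}

The study of dispersion for nonlinear Vlasov equations goes back to the small data theorem of Bardos--Degond \cite{BardosDegond} for the Vlasov--Poisson system in dimension three. For short-range potentials in that dimension, see Hong--Pankavich \cite{HongPankavich} and the references there. In the plane, decay of small solutions of the Vlasov--Yukawa system was proved by Choi--Ha--Lee \cite{ChoiHaLee}, and with sharp rates for derivatives by Duan \cite{Duan}. The scattering result closest to ours is due to Iacobelli--Rossi--Widmayer \cite{IRW}. They treat the singular Yukawa kernel and assume, in dimension two, that $\|x\sqrt{f_0}\|_{L^2}+\|\sqrt{f_0}\|_{H^3}$ is small. They also point out that the long-time behavior under screened interactions is largely unknown in general. For small perturbations of homogeneous equilibria in the plane, see Ionescu--Nguyen \cite{IonescuNguyen}.

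For large solutions of the Vlasov--Poisson system, the pseudo-conformal law was used by Illner--Rein \cite{IllnerRein} and Perthame \cite{Perthame} to obtain decay slower than the linear rate. Recent progress includes the field and velocity bounds of Wang \cite{Wang1,Wang2} and the stability of scattering solutions proved by Bigorgne \cite{Bigorgne}. The constant in \eqref{eq.threshold} is that of the planar Thomas--Fermi inequality; see \cite{Gamet} for the related ground state problem. It plays the role that the ground state mass plays for the mass-critical Schr\"odinger equation \cite{Weinstein,Dodson}. To our knowledge, Theorem \ref{thm.main} is the first scattering result for a short-range Vlasov equation in the plane that goes beyond the perturbative regime.

Several of our tools have precedents. The variables of Section \ref{sec.variables} are a form of the pseudo-conformal inversion of \cite{FOPW}. Decomposing phase space into monokinetic leaves is the multiphase point of view, for which we refer to \cite{BEHK}. The derivatives tangent to the leaves are a Lagrangian version of the modified vector fields of \cite{Smulevici,Duan}. The correctors in \eqref{eq.Z} follow the principle of Gordin's martingale approximation \cite{Gordin}. The function $\Psi$ in Section \ref{sec.maximal} is of Az\'ema--Yor type \cite{AzemaYor}, and we use it as in the pathwise proofs of Doob's inequalities \cite{ABPST}. We prove all the estimates that we need.

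\subsection{Outline of the Paper}

In Section 2, we derive the pseudo-conformal law and deduce that the rescaled force is square integrable in logarithmic time. Section 3 contains the main estimate. It says that, for most particles, the density of a leaf and the distance between two leaves stay almost constant forever. This determines the dynamics up to a shift common to all leaves. In Section 4, we control this shift by conservation of momentum and prove the three theorems.

\section{Preliminaries}

\subsection{Notations}

We set $A:=\|f_0\|_{L^\infty}$ and $\widehat W(\xi)=\int e^{-ix\cdot\xi}W(x)\dd x$. The symbol $|\cdot|$ denotes the Euclidean norm of a tensor or the Lebesgue measure of a set, and $\|\cdot\|$ denotes the operator norm of a matrix. Constants implied by $\lesssim$ may depend on $W$ and on the solution. Dependence on a further parameter is shown by a subscript, as in $\lesssim_L$ or $C_R$, and such constants may change from line to line.

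\subsection{Admissible Potentials}

\begin{lemma}\label{lm.examples}
Let $h\not\equiv0$ be completely monotone and smooth on $[0,\infty)$. If $W(x)=h(|x|^2)$ is integrable, then $W$ is admissible.
\end{lemma}

\begin{proof}
By Bernstein's theorem, $W(x)=\int_0^\infty e^{-s|x|^2}\dd\nu(s)$ for a positive measure $\nu$. The assumptions give $\int s^k\dd\nu<\infty$ for all integers $k\geq-1$. This implies the required bounds on the derivatives of $W$ and the integrability of $|x||\nabla W|$. We have
$$\widehat W=\pi\int s^{-1}e^{-|\xi|^2/4s}\dd\nu,\qquad\widehat{W_1}=\frac\pi2\int|\xi|^2s^{-2}e^{-|\xi|^2/4s}\dd\nu .$$
By the Cauchy--Schwarz inequality, $|\xi|^2\widehat W^2\leq2\pi\widehat{W_1}\int e^{-|\xi|^2/4s}\dd\nu$. Since $(1+|\xi|^2)^4e^{-|\xi|^2/4s}\lesssim1+s^4$, we obtain \eqref{eq.W}.
\end{proof}

The lemma applies to the three examples of the introduction. For the third one, recall that $2K_0(\sqrt u)=\int_0^\infty e^{-su-1/(4s)}s^{-1}\dd s$.

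\subsection{The Pseudo-Conformal Law}

Let $\mathcal P(t):=\int\rho\,(W*\rho)\dd x$.

\begin{lemma}\label{lm.conformal}
The energy $\mathcal E:=\iint|v|^2f-\mu\mathcal P$ is conserved, and
\begin{gather}
K(t)-\mu t^2\mathcal P(t)+\mu\int_0^ts\int\rho\,(W_1*\rho)(s,x)\dd x\dd s=K(0),\label{eq.conformal}\\
0\leq t^2\mathcal P(t)\leq\kappa t^2\|\rho(t)\|_{L^2}^2\leq2\pi\kappa A\,K(t).\label{eq.TF}
\end{gather}
If $\mu=1$ and \eqref{eq.threshold} holds, then so does \eqref{eq.K}. For either sign, \eqref{eq.K} implies
\begin{equation}\label{eq.dissipation}
\int_0^\infty t\,\|\nabla\phi(t)\|_{H^4}^2\dd t<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The force is bounded, so we may differentiate along the characteristics under the integral sign. Since $W$ is even,
$$\mathcal P'=2\iint v\cdot\nabla\phi\,f,\qquad2\int x\cdot\nabla\phi\,\rho=\int\rho\,\big((x\cdot\nabla W)*\rho\big).$$
The first identity gives the conservation of $\mathcal E$. Together they give
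$$K'=-2\mu t\iint(x-tv)\cdot\nabla\phi\,f=\mu(t^2\mathcal P)'-\mu t\int\rho\,(W_1*\rho),$$
which is \eqref{eq.conformal}.

Among functions of $v$ with values in $[0,A]$ and integral $\rho$, the second moment about a given point is smallest for $A$ times the indicator function of a disc centered there. Hence $\int|v-x/t|^2f\dd v\geq\rho^2/(2\pi A)$. With $0\leq\widehat W\leq\kappa$, this proves \eqref{eq.TF}.

By \eqref{eq.W} and Plancherel's theorem, $\int\rho\,(W_1*\rho)\gtrsim\|\nabla\phi\|_{H^4}^2$. For $\mu=1$ we therefore have $(1-2\pi\kappa A)K(t)\leq K(0)$. For either sign, if $K$ is bounded then so is $t^2\mathcal P$, and \eqref{eq.conformal} gives \eqref{eq.dissipation}.
\end{proof}

From now until the end of the proof of Theorem \ref{thm.crit}, we assume \eqref{eq.K}.

\subsection{The Equation in Logarithmic Time}\label{sec.variables}

For $t\geq1$, let
$$\tau=\log t,\qquad q=\frac xt,\qquad p=tv-x,\qquad g(\tau,q,p)=f(t,x,v),\qquad F(\tau,x)=\mu t^2\nabla\phi(t,x).$$
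The map $(x,v)\mapsto(q,p)$ preserves Lebesgue measure. Writing a dot for $\partial_\tau$, the characteristics solve
\begin{equation}\label{eq.char}
\dot X=X+P,\qquad\dot P=F(\tau,X),
\end{equation}
and $Q:=e^{-\tau}X$ satisfies $\dot Q=e^{-\tau}P$. The flow of $(Q,P)$ is smooth in the initial point, preserves Lebesgue measure and transports $g$. Since $q=v-p/t$ and $\mathcal P\leq\|W\|_{L^\infty}\|f_0\|_{L^1}^2$, conservation of energy and \eqref{eq.K} give
\begin{equation}\label{eq.tight}
0\leq g\leq A,\qquad\iint(1+|q|^2+|p|^2)\,g(\tau)\dd q\dd p\lesssim1 .
\end{equation}

\begin{lemma}[A majorant of the force]\label{lm.eta}
There is a continuous function $\eta(\tau,x)\geq0$, with $\eta^2$ smooth in $x$, such that for each $\tau$,
\begin{gather}
|F|+|\nabla F|+|\nabla^2F|\leq\eta,\qquad|\nabla(\eta^2)|\leq\eta^2,\qquad\eta(y)\leq e^{|x-y|/2}\eta(x),\label{eq.eta1}\\
|F(x)-F(y)|\leq2\big(\eta(x)+\eta(y)\big)|x-y|.\label{eq.eta2}
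\end{gather}
Moreover,
\begin{equation}\label{eq.eps}
\epsilon(\tau_0):=\int_{\tau_0}^\infty e^{-2\tau}\int_{\R^2}\eta(\tau,x)^2\dd x\dd\tau\longrightarrow0\quad\text{as }\tau_0\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let
$$\eta(\tau,x)^2=C\int e^{-\sqrt{1+|x-y|^2}}\sum_{|\alpha|\leq4}|\partial^\alpha F(\tau,y)|^2\dd y .$$
For large $C$, the first bound in \eqref{eq.eta1} is the Sobolev inequality on a unit disc. The second follows by differentiating the kernel, and it implies the third. Inequality \eqref{eq.eta2} follows from $|F|\leq\eta$ when $|x-y|\geq1$, and from the mean value theorem otherwise. Finally,
$$\epsilon(0)\lesssim\int_0^\infty e^{-2\tau}\|F\|_{H^4}^2\dd\tau=\int_1^\infty t\|\nabla\phi\|_{H^4}^2\dd t<\infty .$$
\end{proof}

\subsection{Local Conservation of Momentum}

\begin{lemma}\label{lm.momentum}
Let $j(\tau,q)=\int p\,g(\tau,q,p)\dd p$. Then $j(\tau)$ converges weakly in $L^1$ to some $j_\infty$, and for every bounded Lipschitz map $\psi:\R^2\to\R^2$,
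\begin{equation}\label{eq.momentum}
\Big|\int\big(j(\tau)-j_\infty\big)\cdot\psi\dd q\Big|\lesssim e^{-\tau}\Lip\psi .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\psi$, differentiating along the characteristics and symmetrizing gives
$$\frac{\rm d}{{\rm d}\tau}\int j\cdot\psi=e^{-\tau}\iint p\cdot(p\cdot\nabla\psi)\,g+\frac{\mu t^2}2\iint\nabla W(x-y)\cdot\Big(\psi\big(\tfrac xt\big)-\psi\big(\tfrac yt\big)\Big)\rho(x)\rho(y)\dd x\dd y .$$
By Young's inequality, the right-hand side is bounded in absolute value by
$$e^{-\tau}\Lip\psi\,\Big(K(t)+\big\||x||\nabla W|\big\|_{L^1}\,t^2\|\rho\|_{L^2}^2\Big)\lesssim e^{-\tau}\Lip\psi .$$
The resulting bound on $\int(j(\tau')-j(\tau))\cdot\psi$ extends to Lipschitz $\psi$ by mollification. Since $g\leq A$, we have $|j|\lesssim(\int|p|^2g\dd p)^{3/4}$. By \eqref{eq.tight}, $j(\tau)$ is thus bounded in $L^{4/3}$, and $\int|q||j|\dd q\lesssim1$. The family $j(\tau)$ is therefore relatively weakly compact in $L^1$, and the lemma follows.
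\end{proof}

\section{Estimates Along Lagrangian Leaves}

In this section we fix a starting time $\tau_0\geq0$. No constant depends on $\tau_0$.

\subsection{The Leaves and Their Tangent Vector Fields}

For $a,b\in\R^2$, the \emph{characteristic $(b,a)$} is the solution of \eqref{eq.char} with $Q(\tau_0)=b$ and $P(\tau_0)=a$. We write it as $X_a(\tau,b)$, $Q_a(\tau,b)$, $P_a(\tau,b)$. The characteristics with a given $a$ form the \emph{leaf $a$}. We drop the index $a$ when it is fixed. Along a characteristic, we abbreviate $\eta(\tau,X(\tau))$ to $\eta(\tau)$ and set
$$\Lambda(\tau)=\int_{\tau_0}^\tau\eta(\sigma)^2\dd\sigma,\qquad M(\tau)=\int_{\tau_0}^\tau e^{-(\tau-\sigma)/2}\big(\eta+\eta^2\big)(\sigma)\dd\sigma .$$

\begin{definition}
A characteristic is quiet up to time $\tau$ if $\Lambda(\tau)\leq10^{-4}$.
\end{definition}

For such a characteristic, the Cauchy--Schwarz and Young inequalities and the definition of $M$ give
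\begin{equation}\label{eq.M}
M(\tau)\leq2\Lambda(\tau)^{1/2}\leq\tfrac1{50},\qquad\int_{\tau_0}^\tau M^2\leq9\Lambda(\tau),\qquad e^{-(\tau-\sigma)/2}M(\sigma)\leq M(\tau)\quad(\sigma\leq\tau).
\end{equation}

Let $J=\nabla_bX$. Where $J$ is invertible, we define, for a function $u(\tau,b)$,
$$\partial_iu=\sum_k(J^{-1})_{ki}\,\partial_{b^k}u,\qquad B_{ij}=\partial_jP_i,\qquad\ell=\log|\det\nabla_bQ| .$$
Thus $\partial_i$ is the derivative in $x^i$ along the leaf, and $B$ is the slope of the leaf. For free transport, $t\partial_i$ is the Galilean vector field $t\partial_{x^i}+\partial_{v^i}$. From \eqref{eq.char} we obtain
\begin{equation}\label{eq.riccati}
\dot J=(\Id+B)J,\qquad\dot B=\nabla F-B-B^2,\qquad\dot\ell=\tr B,
\end{equation}
with $B=0$ and $\ell=0$ at time $\tau_0$. The first of these equations gives the commutation formula
\begin{equation}\label{eq.commute}
\partial_\tau(\partial_iu)=\partial_i\dot u-\partial_iu-\sum_jB_{ji}\partial_ju .
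\end{equation}

\subsection{Properties of Quiet Characteristics}

\begin{lemma}\label{lm.quiet}
Along a characteristic that is quiet up to time $\tau$, the matrix $J$ is invertible on $[\tau_0,\tau]$. On this interval,
$$|B|\leq M,\qquad|\partial B|+|\partial\ell|+|\partial\Lambda|\lesssim M,\qquad\|J(\sigma)J(\tau)^{-1}\|\leq e^{-(\tau-\sigma)/2}.$$
\end{lemma}

\begin{proof}
As long as $|B|\leq\frac12$, \eqref{eq.riccati} gives $\partial_\tau|B|\leq-\frac12|B|+\eta$, so that $|B|\leq M\leq\frac1{50}$. Since $\dot J=(\Id+B)J$, the matrix $J$ stays invertible while $B$ is bounded. The bound on $B$ therefore holds on the whole interval. For every fixed vector $y$ we then have $\partial_\tau|Jy|\geq\frac12|Jy|$, which proves the last claim.

Next, we apply \eqref{eq.commute} to $B$, $\ell$ and $\Lambda$. Using \eqref{eq.eta1}, we find
$$\partial_\tau|\partial B|\leq-\tfrac32|\partial B|+\eta,\qquad\partial_\tau|\partial\ell|\leq-\tfrac34|\partial\ell|+2|\partial B|,\qquad\partial_\tau|\partial\Lambda|\leq-\tfrac12|\partial\Lambda|+\eta^2 .$$
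All three quantities vanish at $\tau_0$. Hence $|\partial B|\leq M$ and $|\partial\Lambda|\leq M$. The last inequality in \eqref{eq.M} then gives $|\partial\ell|\leq8M$.
\end{proof}

The next lemma shows that the quiet part of a leaf is a Lipschitz graph, whatever happens to the rest of the leaf.

\begin{lemma}\label{lm.cone}
Let $\gamma\leq10^{-2}$. Suppose that the characteristics $(b,a)$ and $(\bar b,a)$ both satisfy $\Lambda(\tau)\leq\gamma^2$. Then, at time $\tau$,
$$|P-\bar P|\leq4\gamma|X-\bar X|,\qquad|Q-\bar Q|\geq e^{-(\tau-\tau_0)/2}|b-\bar b| .$$
\end{lemma}

\begin{proof}
Assume that $b\neq\bar b$, and let $u=|P-\bar P|/|X-\bar X|$, so that $u(\tau_0)=0$. By \eqref{eq.char} and \eqref{eq.eta2},
$$\partial_\tau|X-\bar X|\geq(1-u)|X-\bar X|,\qquad\dot u\leq2(\eta+\bar\eta)-u(1-u).$$
As long as $u\leq\frac12$, the second inequality and the Cauchy--Schwarz inequality give $u\leq4\gamma<\frac12$. This bound therefore persists up to time $\tau$. The first inequality then gives the second claim.
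\end{proof}

\subsection{The Main Estimate and the Bootstrap Assumptions}

\begin{proposition}\label{prop.main}
For every $L\geq1$ there exist $\gamma_L\in(0,10^{-2})$ and $C_L$ with the following property. Let $0<\gamma\leq\gamma_L$, let $a,a'\in\R^2$, and suppose that $w:=a'-a$ satisfies $0<|w|\leq L$. Then there is a set $N\subset\R^2$ with
\begin{equation}\label{eq.N}
|N|\leq C_L\gamma^{-4}\epsilon(\tau_0),
\end{equation}
such that the following holds for all $b\notin N$ and all $\tau\geq\tau_0$.
\begin{enumerate}
\item We have $\Lambda_a(\tau,b)\leq\gamma^2$ and $|\ell_a(\tau,b)|\leq4\gamma$.
\item There is a characteristic $(b',a')$, quiet up to time $\tau$, such that
$$Q_{a'}(\tau,b')=Q_a(\tau,b),\qquad|b'-b|\leq4|w|,\qquad|P_{a'}(\tau,b')-P_a(\tau,b)-w|\leq C_L\gamma|w| .$$
\end{enumerate}
\end{proposition}

It will be important that the constants stay bounded as $w\to0$. The proof occupies the rest of this section. Unprimed quantities refer to the leaf $a$, and primed ones to the leaf $a'$.

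For fixed $b$, we follow the point of the leaf $a'$ that lies above $X(\tau,b)$. Define $b'=b'(\tau,b)$ by
\begin{equation}\label{eq.partner}
\dot b'=-J'(\tau,b')^{-1}D,\qquad D:=P'(\tau,b')-P(\tau,b),\qquad b'(\tau_0)=b .
\end{equation}
The difference $y=X'(\tau,b')-X(\tau,b)$ solves $\dot y=y$ and vanishes at $\tau_0$. Hence
\begin{equation}\label{eq.same}
X'(\tau,b'(\tau,b))=X(\tau,b).
\end{equation}
Let $\widetilde B(\tau,b)=B'(\tau,b'(\tau,b))$. By \eqref{eq.same}, the substitution $b'=b'(\tau,b)$ turns derivatives along the leaf $a'$ into derivatives along the leaf $a$. The chain rule therefore gives
\begin{equation}\label{eq.D}
\partial D=\widetilde B-B,\qquad\dot D=-\widetilde BD,\qquad\partial_\tau\widetilde B=\nabla F-\widetilde B-\widetilde B^2-D\cdot\partial\widetilde B .
\end{equation}

The time derivatives of $\ell$ and $D$ are linear in the slopes, which are only square integrable in time. We correct these two quantities by setting
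\begin{equation}\label{eq.Z}
Z_1=\ell+\tr B,\qquad Z_2=\frac{(\Id-\widetilde B)D-w}{|w|},\qquad Y=Z_1^2+|Z_2|^2+\Lambda .
\end{equation}
Note that $Y(\tau_0)=0$. Let $T(b)\in(\tau_0,\infty]$ be the supremum of the times $\tau$ such that \eqref{eq.partner} has a solution on $[\tau_0,\tau]$ and, for all $s\in[\tau_0,\tau]$,
\begin{enumerate}
\item[(B1)] the characteristic $(b'(s),a')$ is quiet up to time $s$,
\item[(B2)] $|D(s)|\leq2|w|$,
\item[(B3)] $Y(s)<\gamma^2$.
\end{enumerate}
We set $\mathcal O=\{(\tau,b):\tau_0\leq\tau<T(b)\}$ and $N=\{b:T(b)<\infty\}$.

\subsection{Improving the First Two Assumptions}

\begin{lemma}\label{lm.improve}
If $\gamma_L$ is small enough, then on $\mathcal O$ we have
\begin{gather}
|\ell|\leq4\gamma,\qquad|b'-b|\leq4|w|,\qquad|D-w|\lesssim_L\gamma|w|,\label{eq.imp1}\\
|\widetilde B|+|\partial\widetilde B|+\frac{|\partial D|}{|w|}+|\partial Z_1|+|\partial Z_2|+|\partial Y|\lesssim_LM .\label{eq.imp2}
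\end{gather}
If $T(b)<\infty$, the solution of \eqref{eq.partner} extends beyond $T(b)$, and $Y(T(b),b)=\gamma^2$. The set $\mathcal O$ is open in $[\tau_0,\infty)\times\R^2$.
\end{lemma}

\begin{proof}
Let $\tau_0\leq\sigma\leq\tau<T(b)$. By \eqref{eq.same} and \eqref{eq.partner},
$$X'(\sigma,b'(\tau))-X(\sigma,b)=-\int_\sigma^\tau J'(\sigma,b'(s))\,J'(s,b'(s))^{-1}D(s)\dd s .$$
Lemma \ref{lm.quiet}, (B1) and (B2) then give
\begin{equation}\label{eq.shadow}
|X'(\sigma,b'(\tau))-X(\sigma,b)|\leq4|w| .
\end{equation}
Taking $\sigma=\tau_0$ gives $|b'-b|\leq4|w|$.

By \eqref{eq.shadow} and \eqref{eq.eta1}, on $[\tau_0,\tau]$ the value of $\eta$ along $(b'(\tau),a')$ is at most $e^{2L}$ times its value along $(b,a)$. Hence
$$\Lambda'(\tau,b'(\tau))\leq e^{4L}\gamma^2,\qquad M'(\tau,b'(\tau))\leq e^{4L}M(\tau,b).$$
The first bound strictly improves (B1) when $\gamma_L$ is small. The second, with Lemma \ref{lm.quiet}, gives $|\widetilde B|+|\partial\widetilde B|\lesssim_LM$.

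We next subtract the equations \eqref{eq.riccati} for the slopes along these two characteristics. By \eqref{eq.shadow} and \eqref{eq.eta1},
$$\partial_\sigma|B'-B|\leq-\tfrac12|B'-B|+4e^{2L}|w|\,\eta\quad\text{on }[\tau_0,\tau].$$
Therefore $|\partial D|=|\widetilde B-B|\lesssim_L|w|M$. The remaining bounds in \eqref{eq.imp2} follow from \eqref{eq.Z} and Lemma \ref{lm.quiet}.

By (B3) and \eqref{eq.M}, we have $|Z_1|,|Z_2|\leq\gamma$ and $M\leq2\gamma$. Thus $|\ell|\leq|Z_1|+\sqrt2|B|\leq4\gamma$, and
$$|D-w|\leq|Z_2||w|+|\widetilde B||D|\lesssim_L\gamma|w| .$$
This strictly improves (B2) when $\gamma_L$ is small.

Finally, Lemma \ref{lm.quiet} gives $\|J'(\tau,b'(\tau))^{-1}\|\leq1$. If $T(b)<\infty$, it follows that $b'$ has a limit at $T(b)$ and that $J'$ is invertible there. The solution thus extends, and only (B3) can fail. Since all three assumptions hold strictly on $\mathcal O$, this set is open by continuous dependence on $b$.
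\end{proof}

Statements 1 and 2 of Proposition \ref{prop.main} now hold for every $b\notin N$. It remains to prove \eqref{eq.N}.

\subsection{The Maximal Inequality}\label{sec.maximal}

From \eqref{eq.riccati} and \eqref{eq.D}, we compute
$$\dot Z_1=\operatorname{div}F-\tr(B^2),\qquad\dot Z_2=\big(-\nabla F+D\cdot\partial\widetilde B+2\widetilde B^2\big)\frac D{|w|}.$$
Every term here is either quadratic in the slopes or contains a derivative along the leaf. More precisely, on $\mathcal O$ we have a finite sum
\begin{equation}\label{eq.ito}
\dot Y=\sum_\alpha c_\alpha\,\partial_{i_\alpha}h_\alpha+\mathcal R .
\end{equation}
Each $h_\alpha$ is a component of $F(\tau,X)$ or of $\widetilde B$, and each $c_\alpha$ is a polynomial in $Z_1$, $Z_2$, $D$ and $D/|w|$. By Lemma \ref{lm.improve},
\begin{equation}\label{eq.itobounds}
|c_\alpha|\lesssim_L1,\qquad|\partial c_\alpha|\lesssim_LM,\qquad|h_\alpha|\lesssim_L\eta+M,\qquad|\mathcal R|\lesssim_L\eta^2+M^2 .
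\end{equation}

\medskip
{\bf The quadratic terms.} Let $\mathcal O_\tau=\{b:T(b)>\tau\}$. By Lemmas \ref{lm.quiet} and \ref{lm.cone}, the map $b\mapsto x=X(\tau,b)$ is a diffeomorphism of $\mathcal O_\tau$ onto its image, with ${\rm d}b=e^{-2\tau-\ell}\dd x$. Using \eqref{eq.M} and $|\ell|\leq4\gamma$, we obtain
\begin{equation}\label{eq.quadratic}
\iint_{\mathcal O}(\eta^2+M^2)\dd b\dd\tau\leq10\iint_{\mathcal O}\eta^2\dd b\dd\tau\leq20\,\epsilon(\tau_0).
\end{equation}

\medskip
{\bf The stopping weight.} On $\mathcal O$, let
$$S(\tau,b)=\max_{\tau_0\leq\sigma\leq\tau}Y(\sigma,b),\qquad\chi=\gamma^2-S,\qquad\Psi=\tfrac12S^2+\chi Y\geq0 .$$
For $\tau\geq T(b)$, set $\chi=0$ and $\Psi=\frac12\gamma^4$. By Lemma \ref{lm.improve}, $\Psi$ is locally Lipschitz in $\tau$. Since $\dot S\,(S-Y)=0$ almost everywhere,
\begin{equation}\label{eq.Psi}
\dot\Psi=\chi\dot Y\quad\text{on }\mathcal O,\qquad\Psi(\tau_0)=0 .
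\end{equation}

For fixed $\tau$, the function $\chi(\tau,\cdot)$ is continuous. This is clear on $\mathcal O_\tau$. If $T(b)\leq\tau$ and $\bar b\in\mathcal O_\tau$ tends to $b$, then $\chi(\tau,\bar b)\leq\gamma^2-Y(T(b),\bar b)\to0$.

On $\mathcal O_\tau$, the function $S(\tau,\cdot)$ is locally Lipschitz. Wherever it is differentiable, $\nabla_bS(\tau)=\nabla_bY(\sigma)$ for a maximizing time $\sigma$. By Lemma \ref{lm.quiet}, \eqref{eq.imp2} and \eqref{eq.M}, we get, almost everywhere,
\begin{equation}\label{eq.chi}
|\partial\chi(\tau)|\leq|\partial Y(\sigma)|\,\|J(\sigma)J(\tau)^{-1}\|\lesssim_LM(\sigma)e^{-(\tau-\sigma)/2}\leq M(\tau).
\end{equation}

\medskip
{\bf Integration by parts.} Let $\zeta_k(b)=\zeta(b/k)$, where $0\leq\zeta\leq1$ is smooth, equal to $1$ for $|b|\leq1$ and to $0$ for $|b|\geq2$. Fix $\tau$, and regard $\zeta_k\chi c_\alpha h_\alpha e^{-\ell}$ as a function of $x\in X(\tau,\mathcal O_\tau)$. It is locally Lipschitz, has bounded gradient and bounded support, and tends to zero at the boundary. Its extension by zero is therefore Lipschitz, and its derivatives have integral zero. This gives
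$$\int_{\mathcal O_\tau}\zeta_k\chi c_\alpha\,\partial_ih_\alpha\dd b=-\int_{\mathcal O_\tau}h_\alpha\big(\partial_i(\zeta_k\chi c_\alpha)-\zeta_k\chi c_\alpha\,\partial_i\ell\big)\dd b .$$
We combine this with \eqref{eq.ito}, \eqref{eq.itobounds}, \eqref{eq.Psi}, \eqref{eq.chi} and the bounds $|\partial\ell|\lesssim M$ and $\|J^{-1}\|\leq1$. For every finite $\tau_1>\tau_0$, we find
$$\int\zeta_k\Psi(\tau_1)\dd b\lesssim_L\iint_{\mathcal O}(\eta^2+M^2)\dd b\dd\tau+\frac1k\int_{\tau_0}^{\tau_1}\int_{\mathcal O_\tau\cap\{k\leq|b|\leq2k\}}(\eta+M)\dd b\dd\tau .$$
By the Cauchy--Schwarz inequality, the last term is at most a constant times $(\tau_1-\tau_0)^{1/2}\|\eta+M\|_{L^2(\mathcal O\cap\{|b|\geq k\})}$. It tends to zero as $k\to\infty$, by \eqref{eq.quadratic}. Hence
$$\tfrac12\gamma^4\,|\{b:T(b)\leq\tau_1\}|\leq\int\Psi(\tau_1)\dd b\lesssim_L\epsilon(\tau_0).$$
Letting $\tau_1\to\infty$ gives \eqref{eq.N} and completes the proof of Proposition \ref{prop.main}. \qed

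\section{Proofs of the Main Results}

We will show that $g(\tau)$ converges in $L^1$. We first prove that $g(\tau)$ is asymptotically equicontinuous in $p$, and then that its averages in $p$ converge strongly.

\subsection{Choice of the Parameters}

We fix three parameters in turn. First we take $R\geq1$, and let $\B$ be the open disc of radius $R$ centered at the origin. Next we take $\gamma>0$, small depending on $R$. Finally, using \eqref{eq.eps}, we take $\tau_0$ so large that $(2R+1)e^{-\tau_0}\leq\gamma$ and that the right-hand side of \eqref{eq.N}, with $L=4R$, is at most $\gamma$. The constants $C_R$ below do not depend on $\gamma$, $\tau_0$ or $\tau$. We write $g_0=g(\tau_0)$.

Let $\mathcal G_a$ be the set of $b$ such that $\Lambda_a(\tau,b)\leq\gamma^2$ and $|\ell_a(\tau,b)|\leq4\gamma$ for all $\tau\geq\tau_0$. The set $\{(b,a):b\in\mathcal G_a\}$ is closed. By Lemma \ref{lm.cone}, $Q_a(\tau,\cdot)$ is injective on $\mathcal G_a$. We denote its image by $\Omega_a(\tau)$ and its inverse by $b_a(\tau,\cdot)$, and we set
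$$U_a(\tau,q)=P_a\big(\tau,b_a(\tau,q)\big),\qquad q\in\Omega_a(\tau).$$
If $|a|\leq2R$ and $b\in\mathcal G_a$, then $|P_a(\tau,b)|\leq2R+\sqrt{\tau-\tau_0}$ by the Cauchy--Schwarz inequality. Integrating $\dot Q=e^{-\tau}P$ gives
\begin{equation}\label{eq.Qmove}
|Q_a(\tau',b)-Q_a(\tau,b)|\leq e^{-\tau}\big(2R+1+\sqrt{\tau-\tau_0}\big),\qquad\tau'\geq\tau\geq\tau_0 .
\end{equation}
In particular, $|Q_a(\tau,b)-b|\leq\gamma$.

\begin{lemma}\label{lm.pairs}
Let $\tau\geq\tau_0$ and $|a|,|a'|\leq2R$. For all $q\in\B$ outside a set of measure at most $C_R\gamma$, we have
\begin{equation}\label{eq.pair}
q\in\Omega_a\cap\Omega_{a'},\qquad|U_{a'}-U_a-(a'-a)|\leq C_R\gamma|a'-a|,\qquad|b_{a'}-b_a|\leq4|a'-a| .
\end{equation}
Moreover, for each $q$, the map $a\mapsto U_a(\tau,q)$ is injective on its domain and has Jacobian $e^{-\ell}\in[e^{-4\gamma},e^{4\gamma}]$.
\end{lemma}

\begin{proof}
It suffices to consider $a\neq a'$. Let $N$ be the set of Proposition \ref{prop.main}. The map $Q_a(\tau,\cdot)$ sends $\{|b|<R-\gamma\}\setminus N$ injectively into $\B$, with Jacobian at least $e^{-4\gamma}$. Its image thus covers $\B$ up to measure $C_R\gamma$. The same is true of $\Omega_{a'}$.

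Let $q$ belong to both sets. The characteristic $(b',a')$ given by the proposition and the characteristic $(b_{a'}(\tau,q),a')$ are both quiet up to time $\tau$, and they have the same position at that time. They coincide by Lemma \ref{lm.cone}, and \eqref{eq.pair} follows.

The map $(q,a)\mapsto(q,U_a(\tau,q))$ is the composition of $(q,a)\mapsto(b_a,a)$ with the flow. The first map is injective, and on each of countably many Borel pieces it is the restriction of a smooth diffeomorphism with Jacobian $e^{-\ell}$. The flow is a diffeomorphism with Jacobian $1$. Since the composition preserves $q$, the last claim follows.
\end{proof}

We now define
$$\Sigma_\tau=\{(q,a)\in\B\times\B:q\in\Omega_a(\tau)\},\qquad\Theta_\tau(q,a)=(q,U_a(\tau,q)),$$
and
$$G_\tau(q,a)=g\big(\tau,\Theta_\tau(q,a)\big)=g_0\big(b_a(\tau,q),a\big)\quad\text{on }\Sigma_\tau,$$
with $G_\tau=0$ elsewhere. The set $\Theta_\tau(\Sigma_\tau)$ contains the value at time $\tau$ of every characteristic $(b,a)$ with $a\in\B$, $|b|<R-\gamma$ and $b\in\mathcal G_a$. By Lemma \ref{lm.pairs} and \eqref{eq.tight},
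\begin{equation}\label{eq.mass}
|(\B\times\B)\setminus\Sigma_\tau|\leq C_R\gamma,\qquad\iint_{\R^4\setminus\Theta_\tau(\Sigma_\tau)}g(\tau)\lesssim R^{-2}+C_R\gamma .
\end{equation}

\subsection{Equicontinuity in $p$}

\begin{lemma}\label{lm.equi}
We have
$$\lim_{r\to0}\ \limsup_{\tau\to\infty}\ \frac1{\pi r^2}\int_{|w|\leq r}\|g(\tau,q,p+w)-g(\tau,q,p)\|_{L^1_{q,p}}\dd w=0 .$$
\end{lemma}

\begin{proof}
Let $0<r\leq1$ and $\tau\geq\tau_0$, and consider
$$\mathcal A=\{(q,p,p'):(q,p)\in\Theta_\tau(\Sigma_\tau),\ |p'-p|\leq r\}.$$
Then $|\mathcal A|\leq e^{4\gamma}|\B|^2\pi r^2$. Let $\mathcal N$ be the set of $(q,a,a')$ with $q,a\in\B$ that satisfy \eqref{eq.pair} and $|a'-a|\leq r/(1+C_R\gamma)$, where $C_R$ is the constant in \eqref{eq.pair}. By Lemma \ref{lm.pairs} and Fubini's theorem, $|\mathcal N|\geq(|\B|^2-C_R\gamma)\pi r^2$. The map
$$(q,a,a')\mapsto(q,U_a,U_{a'})$$
sends $\mathcal N$ injectively into $\mathcal A$, with Jacobian in $[e^{-8\gamma},e^{8\gamma}]$. Its image therefore covers $\mathcal A$ up to measure $C_R\gamma r^2$. Since $g\leq A$, it follows that
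$$\int_{\mathcal A}|g(\tau,q,p')-g(\tau,q,p)|\leq C_R\gamma r^2+2\int_{\mathcal N}|g_0(b_{a'},a')-g_0(b_a,a)| .$$

On $\mathcal N$, the two arguments of $g_0$ are within distance $5r$ of each other. Let $h\in C_c(\R^4)$ have modulus of continuity $\omega_h$. Changing variables from $q$ to $b_a$, or to $b_{a'}$, we see that the last integral is at most
$$\pi r^2\big(4\|g_0-h\|_{L^1}+|\B|^2\omega_h(5r)\big).$$
As $h$ is arbitrary, this integral is $o(r^2)$, uniformly in $\tau$.

Finally, $g$ and its translate have the same integral, so that
$$\|g(q,p+w)-g(q,p)\|_{L^1}=2\iint\big(g(q,p)-g(q,p+w)\big)_+ .$$
The part of this integral outside $\Theta_\tau(\Sigma_\tau)$ is controlled by \eqref{eq.mass}. The upper limit as $r\to0$ of the quantity in the lemma is therefore $\lesssim R^{-2}+C_R\gamma$. This quantity does not depend on the parameters, so we may let $\gamma\to0$ and then $R\to\infty$.
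\end{proof}

\subsection{Convergence of the Averages}

\begin{lemma}\label{lm.averages}
For every Lipschitz function $\theta$ on $\R^2$, the average $\int\theta(p)g(\tau,q,p)\dd p$ converges in $L^1(\R^2_q)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $|\theta(0)|+\Lip\theta\leq1$. We write $\omega$ for any quantity of the form $R^{-1}+C_R\gamma$.

\medskip
{\bf The profile.} Let $\tau'\geq\tau$ and $(q,a)\in\Sigma_\tau\cap\Sigma_{\tau'}$. Set $b=b_a(\tau,q)$ and $\bar b=b_a(\tau',q)$. Then $Q_a(\tau,b)=Q_a(\tau',\bar b)$, so Lemma \ref{lm.cone} and \eqref{eq.Qmove} give
$$|b-\bar b|\leq e^{(\tau-\tau_0)/2}e^{-\tau}\big(2R+1+\sqrt{\tau-\tau_0}\big).$$
The right-hand side tends to zero as $\tau\to\infty$. Approximating $g_0$ in $L^1$ by continuous functions, as above, and using \eqref{eq.mass}, we obtain
$$\limsup_{\tau,\tau'\to\infty}\|G_\tau-G_{\tau'}\|_{L^1}\leq C_R\gamma .$$
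We can thus fix $G\in C_c^\infty(\B\times\B)$, with $0\leq G\leq A$, such that $\|G_\tau-G\|_{L^1}\leq C_R\gamma$ for all large $\tau$.

\medskip
{\bf The common shift.} By Lemma \ref{lm.cone}, the map $U_0(\tau,\cdot)$ associated with the leaf $a=0$ is $4\gamma e^\tau$-Lipschitz on $\Omega_0(\tau)$. Extend it to $\R^2$ by Kirszbraun's theorem, and compose with the projection onto the closed disc of radius $3R$. This gives a map $V_\tau$ with
$$|V_\tau|\leq3R,\qquad\Lip V_\tau\leq4\gamma e^\tau .$$
Let $\Sigma'_\tau$ be the set of $(q,a)\in\Sigma_\tau$ such that $|U_a|\leq R$ and \eqref{eq.pair} holds for the pair of leaves $(0,a)$. On $\Sigma'_\tau$ we have $|U_0|\leq3R$ for small $\gamma$. Hence $V_\tau=U_0$ there, and
$$|U_a-a-V_\tau|\leq C_R\gamma .$$

By \eqref{eq.tight}, \eqref{eq.mass} and Lemma \ref{lm.pairs}, the mass of $g(\tau)$ outside $\Theta_\tau(\Sigma_\tau')$ and the mass of $G_\tau$ outside $\Sigma'_\tau$ are both $\lesssim R^{-2}+C_R\gamma$. We also have $|\theta|\leq5R$ on the disc of radius $4R$, and $\iint_{|p|>R}|\theta|g\lesssim R^{-1}$. The change of variables $p=U_a(\tau,q)$ on $\Sigma_\tau'$ therefore gives, for all large $\tau$,
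\begin{equation}\label{eq.shift}
\Big\|\int\theta(p)g(\tau,q,p)\dd p-\int\theta\big(a+V_\tau(q)\big)G(q,a)\dd a\Big\|_{L^1_q}\lesssim\omega .
\end{equation}

\medskip
{\bf Control of the shift.} Let $n_*=\int G\dd a$ and $j_*=\int aG\dd a$. These are smooth and supported in $\B$, and $0\leq n_*\leq\pi AR^2$. Estimate \eqref{eq.shift} applies in particular to the two coordinate functions, and gives
\begin{equation}\label{eq.j}
\|j(\tau)-n_*V_\tau-j_*\|_{L^1}\lesssim\omega .
\end{equation}
Since $\int|q||j_\infty|\dd q\lesssim1$, there is $\bar\jmath\in C_c^\infty(\B;\R^2)$ with $\|j_\infty-\bar\jmath\|_{L^1}\lesssim R^{-1}$. Define
$$u_\tau=n_*V_\tau+j_*-\bar\jmath,\qquad\psi_\tau=\frac{u_\tau}{\max(|u_\tau|,R^{-3})}.$$
Then $|\psi_\tau|\leq1$, and $\Lip\psi_\tau\leq R^3\Lip u_\tau\leq C_R\gamma e^\tau$ for all large $\tau$. The function $u_\tau$ is supported in $\B$ and satisfies $|u_\tau|\leq u_\tau\cdot\psi_\tau+R^{-3}$. By \eqref{eq.j} and Lemma \ref{lm.momentum},
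$$\|u_\tau\|_{L^1}\lesssim\omega+\Big|\int\big(j(\tau)-j_\infty\big)\cdot\psi_\tau\dd q\Big|\lesssim\omega+e^{-\tau}\Lip\psi_\tau\lesssim\omega .$$
Consequently, for all large $\tau$ and $\tau'$,
$$\int n_*|V_\tau-V_{\tau'}|\dd q=\|u_\tau-u_{\tau'}\|_{L^1}\lesssim\omega .$$
Inserting this in \eqref{eq.shift}, we find
$$\limsup_{\tau,\tau'\to\infty}\Big\|\int\theta\,\big(g(\tau)-g(\tau')\big)\dd p\Big\|_{L^1_q}\lesssim R^{-1}+C_R\gamma .$$
We conclude by letting $\gamma\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.crit} and \ref{thm.main}}

Let $\varphi_r$ be a standard mollifier supported in $\{|p|\leq r\}$, and let $g_r=g*_p\varphi_r$. For each fixed $p$, Lemma \ref{lm.averages} shows that $g_r(\tau,\cdot,p)$ converges in $L^1_q$. Its norm is bounded uniformly in $\tau$ and $p$. By dominated convergence on bounded sets of $p$, and by \eqref{eq.tight} for large $p$, the function $g_r(\tau)$ converges in $L^1(\R^4)$. On the other hand, Lemma \ref{lm.equi} gives
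$$\lim_{r\to0}\limsup_{\tau\to\infty}\|g(\tau)-g_r(\tau)\|_{L^1}=0 .$$
Hence $g(\tau)$ is Cauchy in $L^1(\R^4)$. Let $g_\infty$ be its limit.

By the definition of $g$,
$$f(t,x+tv,v)=g\Big(\tau,v+\frac xt,-x\Big).$$
The maps $(x,v)\mapsto(v+x/t,-x)$ preserve Lebesgue measure and converge locally uniformly. Approximating $g_\infty$ by compactly supported continuous functions, we obtain \eqref{eq.scatter} with $f_\infty(x,v)=g_\infty(v,-x)$. Since $f\leq A$, the convergence also holds in $L^r$ for $1\leq r<\infty$.

The function $t^2\rho(t,tq)=\int g\dd p$ converges in $L^1$ to $\int f_\infty(x,q)\dd x$. Its $L^2$ norm equals $t\|\rho(t)\|_{L^2}$, which is bounded by \eqref{eq.TF}. This proves the upper bound in \eqref{eq.decay}, and \eqref{eq.profile} follows by interpolation. The limit has integral $\|f_0\|_{L^1}>0$, so the lower bound in \eqref{eq.decay} follows from the lower semicontinuity of the $L^2$ norm. This proves Theorem \ref{thm.crit}.

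Under the assumptions of Theorem \ref{thm.main}, condition \eqref{eq.K} holds by Lemma \ref{lm.conformal}. Theorem \ref{thm.main} therefore follows from Theorem \ref{thm.crit}. \qed

\subsection{Proof of Theorem \ref{thm.sharp}}

For a bounded, compactly supported $h\geq0$ with spatial density $\rho_h$, let
$$\mathcal E_0[h]=\iint|v|^2h\dd x\dd v-\kappa\int\rho_h^2\dd x .$$
For $h=A\mathbf 1_{\{|x|\leq1,\,|v|\leq1\}}$, we find $\mathcal E_0[h]=\frac12\pi^2A(1-2\pi\kappa A)<0$. After a slight mollification, we have $h\in C_c^\infty$, $\|h\|_{L^\infty}=A$ and $\mathcal E_0[h]<0$. Replacing $h(x,v)$ by $h(x,v/s)$ multiplies $\mathcal E_0$ by $s^4$ and the mass by $s^2$. We may thus also assume that $\|h\|_{L^1}=m$.

Now let $f_0(x,v)=h(x/\lambda,\lambda v)$. This function has the same $L^1$ and $L^\infty$ norms as $h$, and its energy satisfies
$$\lambda^2\mathcal E=\iint|v|^2h-\frac1{(2\pi)^2}\int\widehat W(\xi/\lambda)\,|\widehat{\rho_h}(\xi)|^2\dd\xi\longrightarrow\mathcal E_0[h]\quad\text{as }\lambda\to\infty .$$
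Fix $\lambda$ so large that $\mathcal E<0$. By conservation of energy,
$$\kappa\|\rho(t)\|_{L^2}^2\geq\mathcal P(t)\geq-\mathcal E>0\quad\text{for all }t\geq0 .$$
If the solution scattered, the boundedness of $W$ would give
$$\mathcal P(t)=\int_{\R^8}W\big(x-y+t(v-u)\big)f_\infty(x,v)f_\infty(y,u)\dd x\dd v\dd y\dd u+o(1).$$
The potential $W$ is integrable and Lipschitz, so it vanishes at infinity. The right-hand side would then tend to zero by dominated convergence, which is a contradiction. \qed

\end{document}
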